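# Renormalization Group Schedules and an Exponential Speedup over Image-Domain Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency domain diffusion model of Sheshmani, You, Buyukates, Ziashahabi and Avestimehr reverses a momentum-space renormalization group flow with a Fermi–Dirac noise schedule. It was reported to be 2.7 to 8.5 times faster than an image-domain model, at some loss of quality. We prove that the schedule itself can give an exponential speedup with vanishing sampling error. With polynomially accurate denoisers, image-domain diffusion in dimension $d$ is known to need $\widetilde\Theta(\sqrt d)$ evaluations in the worst case. We show that this cost persists on a class of non-Gaussian multiscale cascades, all of which a low-temperature Fermi schedule samples with $O(\log^7 d)$ evaluations. We then show that at every fixed temperature there is a family on which the Fermi schedule needs $O(\log^9 d)$ evaluations and every image-domain sampler needs $\Omega(\sqrt d/\log d)$. These gaps are the largest possible up to logarithmic factors. The same gap separates any two temperatures, in both directions.

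## Introduction

Diffusion models generate data by repeatedly evaluating a denoiser that has been trained to undo Gaussian noise [2]. The noising process can be read as a renormalization group (RG) flow and as a gradient flow in Wasserstein space [3]. In physics the RG removes high momenta first, which suggests making the noise depend on frequency.

Sheshmani et al. [1] built their Frequency Domain Diffusion Model (FDDM) on this idea. It noises discrete cosine transform (DCT) coefficients according to a Fermi–Dirac function of their energy. They report a speedup of 2.7 to 8.5 over the model of [2], with the FID score rising from about 3 to about 18–21. Both models take 1000 steps, and the saving comes from a cheaper network. This leaves open whether the schedule reduces the number of steps required.

Later work has developed RG-based and anisotropic schedules further [4, 5, 6]. Guth et al. proved that coarse-to-fine generation is efficient for Gaussian fields [7] and for conditionally log-concave fields [8]. Such results analyze particular samplers, and do not exclude an equally fast image-domain sampler.

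The limits of image-domain samplers are now known. Xun and Price [11] proved that $\widetilde\Omega(\sqrt d)$ evaluations of a polynomially accurate denoiser can be necessary. Chen et al. [12] and Wang and Zhang [13] gave matching algorithms. The closest comparison between noising processes is that of Chen and Wang [14], who obtained a quadratic gap between Gaussian and masked diffusion.

We prove the following.

- For multiscale cascades, whose frequency shells are weakly coupled Markov fields given the coarser shells, a Fermi schedule needs $O(\log^7 d)$ evaluations. Every image-domain sampler for this class needs $\Omega(\sqrt{d/\log d})$ (Theorem 4.2).
- Any fixed amount of frequency dependence, however small, separates polylogarithmic cost from $\widetilde\Omega(\sqrt d)$ on a suitable family (Theorem 4.3). This covers the temperature used in [1].

To our knowledge these are the first superpolylogarithmic separations between Gaussian noise schedules that hold against all algorithms. The results are asymptotic, and no experiments are reported.

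Several ingredients come from earlier work. The lower bound adapts the hidden-window argument of [11], and the link between first-order transitions and hard sampling paths appears in [23]. Polynomial approximation of the probability flow is used in [12, 13, 15], and randomly perturbed queries in [13]. Our interpolation nodes come from [17], our zero-freeness induction follows Dobrushin [18], and the construction for arbitrary temperature uses Wyner's wiretap coding [19].

Section 1 fixes the setting. Section 2 gives the sampler and Section 3 the lower bound. Section 4 applies both to the Fermi schedule. Two auxiliary lemmas are proved in the appendices.

## 1. Background: Fourier-space diffusion and the cost of sampling

### 1.1. Forward Diffusion (Renormalization)

Let $X\in\mathbb Z^d$ be the quantized DCT coefficients of an image. We write $\pi$ for its law and assume $|X|_\infty\le R$, where $R\ge1$.

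FDDM gives coordinate $i$ an energy $\omega_i\in[-2,2]$ depending on its frequency. At Fermi level $\mu$ and temperature $T$ it forms
$$\sqrt{\bar\alpha_i}\,X_i+\sqrt{1-\bar\alpha_i}\,Z_i,\qquad \bar\alpha_i=\frac1{e^{(\omega_i-\mu)/T}+1},\qquad Z\sim\mathcal N(0,I).$$
Dividing by $\sqrt{\bar\alpha_i}$ and putting $\tau=\mu/(2T)$ gives
$$Y_\tau=X+\sigma(\tau)\odot Z,\qquad \sigma_i(\tau)=w_ie^{-\tau},\tag{1}$$
with $w_i=e^{\omega_i/(2T)}$. Products and quotients of vectors are taken coordinatewise.

**Definition 1.1.** A *schedule* is a vector $w\in(0,\infty)^d$, used as in (1) with $\tau\in\mathbb R$. Its anisotropy is $\chi=\max_iw_i/\min_iw_i$. The *Fermi schedule* is $w_i=e^{\omega_i/(2T)}$, and the *white schedule* is $w_i=1$.

The DCT is orthogonal, so the white schedule is image-domain diffusion.

### 1.2. Reverse Flow (Generation)

Let $p_\tau$ be the density of $Y_\tau$, and let $D_\tau(y)=\mathbb E[X\mid Y_\tau=y]$ be the denoiser. We have
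$$\partial_\tau p_\tau=-\sum_i\sigma_i^2\,\partial_i^2p_\tau .$$
For decreasing $\tau$, this is the Wasserstein gradient flow of $\int p\log p$ with inverse metric $\operatorname{diag}(\sigma_i^2)$. Tweedie's formula $D_\tau(y)-y=\sigma^2\odot\nabla\log p_\tau(y)$ makes it the continuity equation of
$$\frac{dy}{d\tau}=D_\tau(y)-y.\tag{2}$$
For bounded $X$ this vector field is smooth, and globally Lipschitz on bounded time intervals. Hence (2) transports $p_\tau$ to $p_{\tau'}$ [16].

### 1.3. Models and Samplers

We use the error model of [11, 12].

**Definition 1.2.** An *$\varepsilon$-accurate model* for $(\pi,w)$ is a measurable family of maps $\widehat D_\tau:\mathbb R^d\to\mathbb R^d$ such that
$$\mathbb E\left|\frac{\widehat D_\tau(Y_\tau)-D_\tau(Y_\tau)}{\sigma(\tau)}\right|^2\le\varepsilon^2\qquad\text{for every }\tau.$$
A *sampler with $Q$ evaluations* is any randomized algorithm that evaluates the model at no more than $Q$ adaptively chosen pairs $(\tau,y)$. It has no other access to $\pi$.

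Throughout, $|\cdot|$ is the Euclidean norm and $\mathrm{TV}$ is total variation distance. We often use
$$\mathrm{TV}\big(\mathcal N(a,I),\mathcal N(b,I)\big)\le|a-b|/2.\tag{3}$$

## 2. Tame RG flows and the discretized transport equation

The general bounds of [12, 13] are of order $\sqrt d$ even for independent coordinates. We therefore need a sampler that benefits from a well-behaved flow.

### 2.1. Regular Laws and Tame Flows

**Definition 2.1.** The law of $X$ is *$\kappa$-regular at $\tau_0$* if, for some $c\in\mathbb R^d$, the vector $A=(X-c)/\sigma(\tau_0)$ has two properties. First, $|A|_\infty\le\kappa$. Second, whenever $(\phi,g)\in\mathbb C^d\times\mathbb C$ and $|\operatorname{Im}\phi|_\infty,|\operatorname{Im}g|\le1/\kappa$, the ratio
$$M(\phi,g)=\frac{\mathbb E\,[A\,e^{\phi\cdot A-g|A|^2/2}]}{\mathbb E\,[e^{\phi\cdot A-g|A|^2/2}]}$$
has nonzero denominator and satisfies $|M(\phi,g)|_\infty\le\kappa$.

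The next definition says that the unresolved degrees of freedom look regular once the resolved ones are fixed.

**Definition 2.2.** The pair $(\pi,w)$ is *$(\kappa,\zeta)$-tame* if for every $\tau_0$ there are random variables $(\Theta,X')$, taking finitely many values, such that with $Y'_\tau=X'+\sigma(\tau)\odot Z$:

- (a) given any value of $\Theta$, the law of $X'$ is $\kappa$-regular at $\tau_0$;
- (b) $\Theta$ can be recovered from $Y'_{\tau_0}$ with error probability at most $\zeta$;
- (c) $\mathrm{TV}(Y_{\tau_0+1/\kappa},Y'_{\tau_0+1/\kappa})\le\zeta$.

Decreasing $\tau$ amounts to adding independent noise. Thus (b) and (c) hold at every $\tau\in[\tau_0,\tau_0+1/\kappa]$.

### 2.2. Description of the Sampler

Fix an integer $m\ge2$ and a number $\kappa\ge m$. Put
$$\eta=2^{-m/2},\quad \ell=\frac1{512m\kappa^2},\quad h=\frac1{2m^2},\quad N=2m^3,\quad s_n=\ell e^{-(N-n)h}\quad(n\le N).$$
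We use an Adams–Bashforth rule whose nodes lie $1,4,\dots,m^2$ steps in the past. Its weights are
$$b_j=\int_0^1\prod_{1\le i\le m,\ i\ne j}\frac{i^2-t}{i^2-j^2}\,dt,\qquad 1\le j\le m.$$
They stay bounded as the order grows:
$$|b_j|\le\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(m!)^2}{(m-j)!\,(m+j)!}\le2.\tag{4}$$

**Algorithm 1 (Sampling).**

1. Choose $\tau$ with $\min_i\sigma_i(\tau)=R\sqrt d/\eta$. Draw $y=\sigma(\tau)\odot Z$.
2. While $\max_i\sigma_i(\tau)>1/(2\kappa)$, perform the following *epoch*.
   - Set $y_0=y$, and $f_n=0$ for $n\le0$.
   - For $n=1,\dots,N$, draw a fresh $\xi_n\sim\mathcal N(0,I)$, put $z_n=\eta\,\sigma(\tau)\odot\xi_n$, and compute
   $$y_n=y_{n-1}+h\sum_{j=1}^mb_jf_{n-j^2},$$
   $$f_n=s_n\left[\frac{\widehat D_{\tau+s_n}(y_n+z_n)+\widehat D_{\tau+s_n}(y_n-z_n)}2-y_n\right].$$
   - Replace $y$ by $y_N+z_N$ and $\tau$ by $\tau+\ell$.
3. Return the integer vector nearest to $y$.

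The algorithm does not use $\Theta$ or $X'$. The perturbations $z_n$ are much larger than the numerical error, so that error cannot steer the queries into the rare set where the model is wrong. Averaging over both signs keeps their bias of order $\eta^2$.

### 2.3. Error Bound

**Theorem 2.3.** *Suppose that $(\pi,w)$ is $(\kappa,\eta^6)$-tame and that the model is $\eta^3$-accurate. Then Algorithm 1 makes*
$$Q\le C\kappa^2m^4\log\big(2\kappa R\sqrt d\,\chi/\eta\big)$$
*evaluations, and its output is within $CQ\kappa^3d\eta$ of $\pi$ in total variation. Here $C$ is an absolute constant.*

*Proof.* There are $\lceil\ell^{-1}\log(2\kappa R\sqrt d\chi/\eta)\rceil$ epochs, each with $2N$ evaluations. This bounds $Q$. We may assume $\kappa^2\eta\le1/32$, since otherwise the error bound is trivial.

By (3), the initial law is within $\eta$ of $p_\tau$. Rounding a true sample at the final time recovers $X$ unless $|Z|_\infty\ge\kappa$, which has probability at most $2de^{-\kappa^2/2}\le2d\eta$. Each epoch is a Markov kernel, so total variation errors add. It suffices to show that an epoch maps $p_{\tau_0}$ to within $CN\kappa^3d\eta$ of $p_{\tau_0+\ell}$. By (c), at a cost of $2\eta^6$ we may start from $Y'_{\tau_0}$ and compare with $Y'_{\tau_0+\ell}$.

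*Step 1: the model approximates the conditional denoiser.* Let $D'_\tau$ be the denoiser of $X'$, and $D^\theta_\tau$ its denoiser given $\Theta=\theta$. Call $(\theta,y)$ *bad at $\tau$* if
$$\big|(\widehat D_\tau(y)-D_\tau^\theta(y))/\sigma(\tau)\big|_\infty>2\eta^2.$$
Split the difference into $\widehat D-D$, $D-D'$ and $D'-D^\theta$, with thresholds $\eta^2$, $\eta^2/2$ and $\eta^2/2$. Apply Markov's inequality, using Definition 1.2 and (c) for the first term and Lemma A.1 for the others. For $\tau\in[\tau_0,\tau_0+\ell]$ this gives
$$\mathbb P\big((\Theta,Y'_\tau)\text{ is bad}\big)\le(\eta^2+\eta^6)+(12d\eta+\eta^6)+6d\eta\le21d\eta.\tag{5}$$

*Step 2: the exact trajectory is analytic.* Condition on $\Theta$. Use coordinates $x=(y-c)/\sigma(\tau_0)$ and $s=\tau-\tau_0$, with $c$ from Definition 2.1. Equation (2) for the conditional law becomes
$$x'(s)=v(s,x(s)),\qquad v(s,x)=M(e^{2s}x,e^{2s})-x.$$
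Start it at the same point as the algorithm. Then $x(s)$ has the conditional law of $A+e^{-s}Z$. Outside an event of probability $2d\eta$, we have $|x(0)|_\infty\le2\kappa$. Assume this, and consider the complex region
$$|s|\le\frac1{32\kappa^2},\qquad |x-x(0)|_\infty\le\frac1{4\kappa}.$$
There $|e^{2s}|\le2$ and $|e^{2s}-1|\le4|s|\le1/\kappa$. Since $x(0)$ is real,
$$|\operatorname{Im}(e^{2s}x)|_\infty\le\frac1{2\kappa}+\frac1{4\kappa}<\frac1\kappa .$$
So $v$ is holomorphic in this region, with $|v|_\infty\le4\kappa$. By the existence theorem for holomorphic ODEs, $x(s)$ is holomorphic for $|s|<1/(32\kappa^2)$ and satisfies $|x(s)-x(0)|_\infty\le1/(8\kappa)$.

Suppose $|x-x(s)|_\infty\le1/(16\kappa)$. Cauchy's estimates on the polydisc of radius $1/(16\kappa)$ about $x$ show that $v(s,\cdot)$ is $64\kappa^2$-Lipschitz on this set, in the maximum norm. Summing the even Taylor terms gives, for $|z|_\infty\le\kappa\eta$,
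$$\left|\frac{v(s,x+z)+v(s,x-z)}2-v(s,x)\right|_\infty\le8\kappa(16\kappa^2\eta)^2=2^{11}\kappa^5\eta^2.\tag{6}$$

*Step 3: the numerical error.* Put $u_n=\log s_n$ and $G(u)=e^uv(e^u,x(e^u))$. Then
$$x(s_n)-x(s_{n-1})=h\int_0^1G(u_n-th)\,dt.$$
Cauchy's estimate on unit discs gives $|G^{(m)}(u)|_\infty/m!\le4e\kappa s_n$ for real $u\le u_n$. Interpolate at $t=1,4,\dots,m^2$. Since $h^m(m!)^2\le2^{-m}=\eta^2$, the Lagrange remainder gives
$$\Big|x(s_n)-x(s_{n-1})-h\sum_jb_jG(u_{n-j^2})\Big|_\infty\le4e\kappa hs_n\eta^2.\tag{7}$$

Let $\hat x_n$ be $y_n$ in the new coordinates, and put $e_n=|\hat x_n-x(s_n)|_\infty$. Let $\mathcal G_n$ be the event that $|x(0)|_\infty\le2\kappa$ and that, for each $1\le i<n$, we have $|\xi_i|_\infty\le\kappa$ and neither query at step $i$ is bad. We claim that on $\mathcal G_n$
$$e_n\le e_*:=33\kappa^3\eta^2.\tag{8}$$

Note that $e_*\le1/(16\kappa)$, that $s_0=\ell e^{-m}\le\ell\eta^2$, and that $h\sum_{i\le n}s_i\le2s_n$. The initial error is at most $4\kappa s_0$. By (4), setting $f_i=0$ for $i\le0$ contributes at most $16m\kappa s_0$. The errors (7) sum to at most $8e\kappa\ell\eta^2$. Together these three terms are at most $\eta^2/12$.

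Assume (8) at all earlier steps. Then (4), (6) and the Lipschitz bound give
$$e_n\le\frac{\eta^2}{12}+4m\ell\big(64\kappa^2e_*+2^{11}\kappa^5\eta^2+2\eta^2\big)
=\frac{\eta^2}{12}+\frac{e_*}2+16\kappa^3\eta^2+\frac{\eta^2}{64\kappa^2}\le e_*.$$
This proves the claim.

*Step 4: the queries are typical.* The vector $\xi_n$ is independent of $\Theta$, $\hat x_n$, $x(s_n)$ and $\mathcal G_n$. On $\mathcal G_n$, replacing $\hat x_n\pm\eta\xi_n$ by $x(s_n)\pm\eta\xi_n$ changes its conditional law by at most $\sqrt d\,e_*/(2\eta)$, by (3). Given $\Theta$, the point $x(s_n)$ has the law of $A+e^{-s_n}Z$, so removing $\eta\xi_n$ costs at most a further $\eta\sqrt d$. Thus, for every measurable set $B$ and either sign,
$$\mathbb P\big(\mathcal G_n,\ (\Theta,\hat x_n\pm\eta\xi_n)\in B\big)\le\mathbb P\big((\Theta,x(s_n))\in B\big)+18\kappa^3\sqrt d\,\eta.\tag{9}$$
Take $B$ to be the bad set, use (5), and sum over the first step at which a failure occurs. This gives $\mathbb P(\mathcal G_N^c)\le CN\kappa^3d\eta$. Finally, (9) with $n=N$ and arbitrary $B$ bounds the error of the epoch's output. ∎

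## 3. Hidden transitions and a lower bound for all samplers

### 3.1. A Family of Two-Shell Laws

Let $\mathcal U,\mathcal V$ be disjoint sets of coordinates, each divided into $n$ blocks of length $k$. Let $P_1,P_2$ be laws on $\{\pm1\}^k$, with $P_2$ supported on at most $2^{k-1}$ points.

**Definition 3.1.** For $j\le n$ and a map $F:\{\pm1\}^{nk}\to\{\pm1\}^{nk}$, define the law $\pi_{j,F}$ as follows.

- The blocks $U_1,\dots,U_n$ on $\mathcal U$ are independent with law $P_1$.
- For $i\le j$, the $i$th block on $\mathcal V$ is $V_i=F_i(U)\odot G_i$. Here $F_i$ is the $i$th block of $F$, and the $G_i\sim P_2$ are fresh independent draws.
- For $i>j$, the blocks $V_i$ are independent and uniform on $\{\pm1\}^k$.
- All other coordinates are zero.

Consider a schedule that puts noise $\sigma$ on $\mathcal U$ when it puts noise $\lambda\sigma$ on $\mathcal V$. With $S$ uniform on $\{\pm1\}^k$, define the conditional entropy and mutual information
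$$\mathsf H(\sigma)=H(U_1\mid U_1+\sigma Z),\qquad \mathsf I(\sigma)=I(S;\,S\odot G_1+\lambda\sigma Z).$$
By data processing, $\mathsf H$ is nondecreasing and $\mathsf I$ is nonincreasing. For random $F$, the blocks $V_i$ reveal $U$ abruptly when $j\mathsf I(\sigma)$ exceeds $n\mathsf H(\sigma)$. The unknown $j$ hides the position of this transition.

### 3.2. The Lower Bound

**Theorem 3.2.** *Suppose that $\mathsf H(\sigma_*)\ge\beta k$ and $\mathsf I(\sigma_*)\ge\beta k$ for some $\sigma_*$ and some $\beta\in(0,1)$. There is $c=c(\beta,\lambda)>0$ with the following property. Let $0<\varepsilon\le1$ and $\log(2d/\varepsilon)\le cn$. For every sampler with*
$$Q\le c\sqrt{n/\log(2d/\varepsilon)}$$
*evaluations, there are $j$, $F$ and an $\varepsilon$-accurate model of $\pi_{j,F}$ on which its total variation error is at least $0.99$.*

*Proof.* We discard the zero coordinates, on which every model below returns zero. Put $L=C_1\log(2d/\varepsilon)$, with $C_1=C_1(\lambda)$ large. For small $c$ we have $1\le L\le n$. Draw $j$ uniformly from the integers in $[\beta n/4,\beta n/2]$, and draw $F$ uniformly.

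Let $\pi^0$ be the law with $j=0$, in which $V$ is uniform and independent of $U$. At a given level $\sigma$, write $p^0,D^0$ for its noisy density and denoiser, and $p,D$ for those of $\pi_{j,F}$.

*Step 1: the likelihood ratio.* Fix $j$ and $\sigma$. Let $\rho(f,\cdot)$ be the density of $f\odot G_1+\lambda\sigma Z$ divided by that of $S+\lambda\sigma Z$. Its average over $f\in\{\pm1\}^k$ is one. Then
$$\frac{p(y)}{p^0(y)}=\sum_uW_u(y),\qquad W_u(y)=\mathbb P(U=u\mid y_{\mathcal U})\prod_{i\le j}\rho\big(F_i(u),y_{\mathcal V,i}\big).$$
For fixed $y$, the $W_u(y)$ are independent and their means sum to one. Let $\mathbb P^*$ be the joint law of $F$, a sample $(U,V)\sim\pi_{j,F}$, and its noisy version $Y$. Given $F$, the pair $(U,Y)$ has density $p^0(y)W_u(y)$.

Under $\mathbb P^*$, the value $F(U)$ is uniform and independent of $(U,Y_{\mathcal U})$. Hence
$$\log W_U(Y)=\sum_{i\le n}\log\mathbb P(U_i\mid Y_{\mathcal U,i})+\sum_{i\le j}\log\rho\big(F_i(U),Y_{\mathcal V,i}\big)$$
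is a sum of independent terms, with mean $\mu_j=j\mathsf I(\sigma)-n\mathsf H(\sigma)$.

We have $\mathbb E^*[1/\mathbb P(U_i\mid Y_{\mathcal U,i})]\le2^k$, $\rho\le2^k$ and $\mathbb E^*[1/\rho]=1$. So each term $\Xi$ satisfies $\mathbb E^*e^{|\Xi|}\le2^k+1$, and Jensen's inequality gives $\mathbb E^*e^{|\Xi|/k}\le3$. Bernstein's inequality now gives an absolute constant $C_2$ such that, for all $\sigma$,
$$\mathbb P^*\big(|\log W_U(Y)-\mu_j|>C_2k\sqrt{nL}\big)\le e^{-L}.\tag{10}$$

Put $t=(C_2+1)k\sqrt{nL}$. Call the level $\sigma$ *high* if $\mu_j\le-t$, *low* if $\mu_j\ge t$, and *critical* otherwise. If $\sigma\ge\sigma_*$, then $\mathsf I\le k$ gives $\mu_j\le-\beta nk/2\le-t$ for small $c$. If $\sigma<\sigma_*$, consecutive values of $\mu_j$ differ by at least $\beta k$. Thus, for every fixed $\sigma$,
$$\mathbb P_j(\sigma\text{ is critical})\le C\beta^{-2}\sqrt{L/n}.\tag{11}$$

*Step 2: the model.* Call $\sigma$ *tiny* if $\max(1,\lambda)\sigma\le\varepsilon/(6\sqrt d)$. At tiny levels the model returns $\operatorname{sign}(y)$. This is $\varepsilon$-accurate, because its normalized squared error is at most
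$$\sum_i4\sigma_i^{-2}e^{-1/(2\sigma_i^2)}\le32\sum_i\sigma_i^2\le\varepsilon^2.$$

At every other level, two points of the cube have normalized squared distance at most $\Gamma=144d^2\max(\lambda,1/\lambda)^2/\varepsilon^2$. There we propose
$$\widetilde D(y)=\begin{cases}D(y),&\text{if $\sigma$ is critical, or if $\sigma$ is low and }p(y)\ge e^Lp^0(y),\\ D^0(y),&\text{otherwise.}\end{cases}$$
The model uses $\widetilde D$ if it is $\varepsilon$-accurate at that level for the given $(j,F)$, and uses $D$ otherwise. So the model is always valid. We show that at each fixed level it rarely discards $\widetilde D$.

At a low level, $p(Y)/p^0(Y)\ge W_U(Y)\ge e^L$ except with $\mathbb P^*$-probability $e^{-L}$, by (10). The squared error of $\widetilde D$, averaged over $F$, is therefore at most $\Gamma e^{-L}$.

At a high level, split $\sum_uW_u$ according to whether $W_u\le e^{-L}$. For each $y$, the sum of the small terms has variance at most $e^{-L}$. The mean of the sum of the large terms, integrated against $p^0$, equals $\mathbb P^*(W_U(Y)>e^{-L})\le e^{-L}$. Hence
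$$\mathbb E_F\mathrm{TV}(p,p^0)\le\tfrac12e^{-L/2}+e^{-L}\le2e^{-L/2}.$$
By Lemma A.1(i), the normalized squared error of $D^0$ under $p$ is at most
$$\Gamma\,\mathrm{TV}(p,p^0)+6d\sqrt{\Gamma\,\mathrm{TV}(p,p^0)}\le2\Gamma\sqrt{\mathrm{TV}(p,p^0)}.$$
Its average over $F$ is at most $3\Gamma e^{-L/4}$.

In both cases Markov's inequality bounds the probability of discarding $\widetilde D$ by $3\Gamma\varepsilon^{-2}e^{-L/4}$. This is at most $1/d$ when $C_1$ is large.

*Step 3: comparison with a blind run.* Define the *null answer* to be $\operatorname{sign}(y)$ at tiny levels and $D^0(y)$ elsewhere. For a fixed query, $\mathbb P_F(p(y)\ge e^Lp^0(y))\le e^{-L}$ by Markov's inequality. Together with (11) and Step 2, this shows that the model gives a non-null answer with probability at most $C'\beta^{-2}\sqrt{L/n}$.

Run the sampler on null answers. Its queries and output are independent of $(j,F)$. With the same random seed, the actual run coincides with this one except with probability $C'Q\beta^{-2}\sqrt{L/n}$. A fixed point lies in the support of $\pi_{j,F}$ with probability at most $2^{-j}$ over $F$, by the assumption on $P_2$. So the actual output lies in that support with probability at most
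$$C'Q\beta^{-2}\sqrt{L/n}+2^{-\beta n/4}\le0.01$$
for small $c$. The same bound then holds for at least one pair $(j,F)$. ∎

## 4. Applications: The Fermi schedule against image-domain diffusion

### 4.1. Overview and Motivation

The *shells* are the level sets of the energy $\omega$, listed in increasing order. Let $\gamma\in(0,4]$ be a lower bound on the gaps between their energies. For a patchwise DCT with fixed patch size and nonconstant energy, $\gamma$ is a constant and each shell holds a fixed fraction of the coordinates. For $8\times8$ patches that fraction is at least $1/64$.

Both proofs below use the following rounding estimate. If $m\ge2$ and $2d\le2^m$, then rounding recovers all coordinates with noise at most $1/(5\sqrt m)$, except with probability
$$2d\,e^{-25m/8}\le\tfrac12\,2^{-3m}=\eta^6/2.\tag{12}$$

### 4.2. Multiscale Cascades

**Definition 4.1.** A law is *weakly coupled with patch size $k$* if it is proportional to
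$$\prod_P\nu_P(x_P)\prod_{e=\{P,P'\}}\big(1+\psi_e(x_P,x_{P'})\big).$$
Here the patches $P$ partition the coordinates into sets of size at most $k$, and the $\nu_P$ are arbitrary probability laws. The pairs $e$ form a graph of degree at most $\Delta$, for some $\Delta\ge1$, and $|\psi_e|\le1/(100\Delta)$.

A law on $\mathbb Z^d\cap[-R,R]^d$ is a *$(k,R)$-cascade* if the conditional law of each shell, given the earlier shells, is weakly coupled with patch size $k\le d$.

The patches, graphs and factors may depend arbitrarily on the earlier shells. A cascade can therefore be multimodal and have strong long-range dependence. The class is a discrete counterpart of the conditional wavelet models of [9, 10].

**Theorem 4.2.**

*(i) Let $0<\delta<1$ and $m=\lceil C_0\log(8dR/(\gamma\delta))\rceil$, where $C_0$ is a large absolute constant. Use the Fermi schedule with $T=\gamma/(9m)$, and put $\kappa=100kR^2m$. For every $(k,R)$-cascade and every $2^{-3m/2}$-accurate model, Algorithm 1 has total variation error at most $\delta$ and makes*
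$$O\big(k^2R^4m^7/\gamma\big)$$
*evaluations.*

*(ii) Fix $\alpha,a>0$, and suppose that two shells have at least $\alpha d$ coordinates each. A white-schedule sampler with error below $0.99$ on all $(1,1)$-cascades and all $d^{-a}$-accurate models needs $\Omega(\sqrt{d/\log d})$ evaluations.*

*Proof.* (i) We check that the flow is $(\kappa,\eta^6)$-tame. For large $C_0$ we have $2dR\le2^m$. Fix $\tau_0$, and call a shell *resolved* if its noise is at most $1/(5\sqrt m)$. The resolved shells form an initial segment. Call the next shell, if there is one, *active*.

Let $\Theta$ be the restriction of $X$ to the resolved shells. Let $X'$ agree with $X$ on the resolved and active shells and vanish elsewhere. Condition (b) is (12).

For (a), take $c=\Theta$ on the resolved shells and $c=0$ elsewhere. Then $A$ vanishes off the active shell and $|A|_\infty\le5R\sqrt m$. Lemma B.1 gives $\kappa$-regularity.

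For (c), the noise grows from one shell to the next by a factor of at least $e^{\gamma/(2T)}=e^{9m/2}\ge2^{6m}$. At time $\tau_0+1/\kappa$, every shell after the active one therefore has noise at least $2^{6m}/(5e\sqrt m)$. By (3), setting these shells to zero changes the noisy law by at most $7R\sqrt{dm}\,2^{-6m}\le\eta^6$.

Now apply Theorem 2.3. Since $\log\chi\le2/T=18m/\gamma$, it gives the stated number of evaluations. The error is $O(k^5R^{10}m^{10}d\,2^{-m/2}/\gamma)$, which is at most $\delta$ for large $C_0$.

(ii) In Definition 3.1 take $k=1$, $n=\lceil\alpha d\rceil$, $P_1$ uniform and $P_2$ the point mass at $1$. Put $\mathcal U$ in the earlier of the two shells and $\mathcal V$ in the later one. Given $U$, the coordinates of $V$ are independent, so every $\pi_{j,F}$ is a $(1,1)$-cascade. With $\lambda=1$, both $\mathsf H(1)$ and $\mathsf I(1)$ are positive absolute constants. Theorem 3.2 applies. ∎

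### 4.3. Arbitrary Temperature

At the temperature of Theorem 4.2, the shells are generated one at a time. At a fixed temperature their noise levels differ only by a constant factor, which may be arbitrarily close to one. A separation of the same order still occurs.

**Theorem 4.3.** *Fix $\alpha>0$, $a\ge1$, $\chi_0\ge1$ and distinct numbers $\lambda,\lambda'>0$. Let the schedules $w,w'$ be constant on each of two disjoint sets $\mathcal U,\mathcal V$ of at least $\alpha d$ coordinates, with*
$$w_{\mathcal V}/w_{\mathcal U}=\lambda,\qquad w'_{\mathcal V}/w'_{\mathcal U}=\lambda',$$
*and let $w$ have anisotropy at most $\chi_0$. For all large $d$ there is a family $\mathcal P$ of laws on $\{0,\pm1\}^d$ with these properties.*

*(i) With schedule $w$, Algorithm 1 samples every law in $\mathcal P$ to total variation error $d^{-a}$, using $O(\log^9d)$ evaluations of any $d^{-3a-7}$-accurate model.*

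*(ii) With schedule $w'$, for every fixed $a'>0$, a sampler with error below $0.99$ on all of $\mathcal P$ and all $d^{-a'}$-accurate models needs $\Omega(\sqrt d/\log d)$ evaluations.*

The idea is to choose $G_i$ so that it conceals $F_i(U)$ until the noise falls below a sharp threshold. One schedule decodes $U$ before reaching that threshold. The other reaches it while $U$ is still uncertain, and meets the transition of Section 3.

*Proof.* Exchanging the two sets if necessary, assume $\lambda>\lambda'$. Put $q=(\lambda/\lambda')^{1/3}>1$.

Let $\mathsf C(\sigma)$ be the mutual information between a uniform sign and its sum with $\mathcal N(0,\sigma^2)$ noise. It is strictly decreasing and takes values in $(0,\log2)$. We use two classical facts about this channel. Each holds for all large $k$, with some $c>0$ depending on $r$ and $\sigma$.

- *Channel coding* [20]. If $0<r<\mathsf C(\sigma)$, there is a set of at least $e^{kr}$ words in $\{\pm1\}^k$ such that a uniform word from the set can be decoded at noise $\sigma$ with error probability at most $e^{-ck}$.
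- *Soft covering* [21, 22]. If $r>\mathsf C(\sigma)$, there is a list of at most $e^{kr}$ words such that a uniform entry $G$ satisfies $\mathrm{TV}(G+\sigma Z,S+\sigma Z)\le e^{-ck}$, where $S$ is uniform on $\{\pm1\}^k$.

Choose rates with
$$\mathsf C(q)<r_1<\mathsf C(1),\qquad \mathsf C(\lambda'q^2)<r_2<\mathsf C(\lambda'q).$$
Let $P_1$ be uniform on a channel code of rate $r_1$ for noise $1$. Let $P_2$ be uniform on a covering list of rate $r_2$ for noise $\lambda'q^2$. Since $r_2<\log2$, its support has at most $2^{k-1}$ points for large $k$.

Put $m=\lceil2(a+2)\log_2d\rceil$, and choose $k=\Theta(\log d)$ so that $de^{-ck}\le\eta^6/2$ for both codes. Put $n=\lfloor\alpha d/k\rfloor$ and shrink $\mathcal U,\mathcal V$ to $nk$ coordinates each. Let $\mathcal P$ consist of all the laws $\pi_{j,F}$.

*The schedule $w$.* Put $\kappa=100km$. For large $d$ we have $e^{1/\kappa}\le q$ and $5\sqrt m\ge\max(1,1/\lambda)$. Fix $\tau_0$, and let $\sigma$ be the noise on $\mathcal U$. We verify $(\kappa,\eta^6)$-tameness in three cases.

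1. Suppose $\sigma\ge1$. Take $\Theta$ constant, and obtain $X'$ by replacing $V$ with independent uniform signs. At time $\tau_0+1/\kappa$ the noise on $\mathcal V$ is at least $\lambda/q=\lambda'q^2$. Multiplication by $F_i(U)$ preserves both the Gaussian law and the uniform law on signs. Given $U$, each noisy block $V_i$ is therefore within $e^{-ck}$ of a noisy uniform block. These blocks are conditionally independent, so (c) holds with error $ne^{-ck}$. Condition (b) is trivial.
2. Suppose $\sigma<1$ and $\lambda\sigma>1/(5\sqrt m)$. Take $\Theta=U$ and $X'=X$. Decoding each block gives (b), and (c) is trivial.
3. Suppose $\sigma<1$ and $\lambda\sigma\le1/(5\sqrt m)$. Take $\Theta=X'=X$. Decoding $U$ and rounding $V$ gives (b), by (12). Again (c) is trivial.

In each case $X'$ has independent blocks of size at most $k$ given $\Theta$. After subtracting the coordinates recorded in $\Theta$, we have $|A|_\infty\le5\sqrt m$. Lemma B.1 gives (a).

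For large $d$ we have $d^{-3a-7}\le\eta^3$, so Theorem 2.3 applies. It gives $Q=O(\kappa^2m^5)=O(\log^9d)$. As $\eta\le d^{-a-2}$, the error is at most $d^{-a}$ for large $d$.

*The schedule $w'$.* Take $\sigma_*=q$. A block carries at most $k\mathsf C(q)$ nats of information at this noise, so
$$\mathsf H(q)\ge k\big(r_1-\mathsf C(q)\big).$$
Next, $V=S\odot G_1$ is uniform. With $Y=V+\lambda'qZ$, the chain rule gives
$$\mathsf I(q)=I(V;Y)-I(V;Y\mid S)\ge k\big(\mathsf C(\lambda'q)-r_2\big).$$
Both differences of rates are positive constants. Theorem 3.2, applied with ratio $\lambda'$, gives the lower bound $\Omega(\sqrt{n/\log d})=\Omega(\sqrt d/\log d)$. ∎

**Corollary 4.4.** *Fix a DCT patch size and a nonconstant energy. Let $T_1\ne T_2$ lie in $(0,\infty]$, where $T=\infty$ denotes image-domain diffusion. There is a family that costs $O(\log^9d)$ evaluations at temperature $T_1$ and $\Omega(\sqrt d/\log d)$ at temperature $T_2$, in the sense of Theorem 4.3.*

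*Proof.* For two shells with energies $\omega\ne\omega'$, the ratio $e^{(\omega'-\omega)/(2T)}$ is an injective function of $T$. The anisotropy at $T_1$ is at most $e^{2/T_1}$. ∎

The choice $T_1=1/2$, $T_2=\infty$ compares the temperature used in [1] with image-domain diffusion. The reverse choice shows that the advantage depends on the data: no fixed temperature is close to optimal for every family.

### 4.4. Comparison of Results

By [12, Theorem 1.1], for any law with $\mathbb E|X|^2\le d$, a white-noise sampler with $\widetilde O(\sqrt d)$ evaluations reaches total variation error $\delta+\widetilde O(d^{1/4}\varepsilon)$ from the law smoothed with variance $r$. The hidden factors are polylogarithmic in $d/(r\delta)$. Apply this to a rescaling of $X/w$, and then round. It follows that every schedule samples every $\pi$ with $\widetilde O(\sqrt d)$ evaluations, when $R$ and $\chi$ are polynomial in $d$ and $\varepsilon$ is a sufficiently small inverse polynomial. The gaps above are therefore optimal up to logarithmic factors.

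| Data | Schedule | Sampler | Evaluations |
|---|---|---|---|
| Arbitrary [11, 12, 13] | White | Best possible | $\widetilde\Theta(\sqrt d)$ |
| Cascades | White | Any | $\Omega(\sqrt{d/\log d})$ |
| Cascades | Fermi, $T\asymp1/\log d$ | Algorithm 1 | $O(\log^7d)$ |
| Family of Theorem 4.3 | White | Any | $\Omega(\sqrt d/\log d)$ |
| Family of Theorem 4.3 | Fermi, prescribed fixed $T$ | Algorithm 1 | $O(\log^9d)$ |

*Table 1. Cost at inverse-polynomial model accuracy. For cascades, $k$, $R$ and $\gamma$ are fixed.*

These results count evaluations only. They do not address training cost, network size or FID, and the constants are too large to predict timings at practical resolutions. As in [11], the lower bounds use worst-case data and worst-case errors within the stated tolerance. We have not treated exact denoisers in the lower bounds, or constant model error in the upper bounds.

## Appendix A. Stability of denoisers

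**Lemma A.1.** *Let $X,X'$ be bounded. Let $p,p'$ be the densities of $X+\sigma\odot Z$ and $Y'=X'+\sigma\odot Z$, with denoisers $D,D'$. For every coordinate $i$:*

*(i) If $\mathrm{TV}(p,p')\le\zeta$, then $\int\min(p,p')\,|D_i-D_i'|/\sigma_i\le6\sqrt\zeta$.*

*(ii) Let $\Theta$ take finitely many values, with $(\Theta,X')$ independent of $Z$. If $\Theta$ can be recovered from $Y'$ with error probability at most $\zeta$, then $\mathbb E\big|\mathbb E[X_i'\mid\Theta,Y']-D_i'(Y')\big|/\sigma_i\le3\sqrt\zeta$.*

*Proof.* Rescale so that every $\sigma_i=1$.

(i) Put $f=p-p'$. Then $\|f\|_1\le2\zeta$ and $\|\partial_i^2f\|_1\le2\,\mathbb E|Z_i^2-1|\le2$. Taylor's formula for a translation by $t>0$ gives $t\|\partial_if\|_1\le4\zeta+t^2$. Optimizing in $t$ gives $\|\partial_if\|_1\le4\sqrt\zeta$.

Where $p\le p'$, Tweedie's formula gives
$$p\,(D_i-D'_i)=\partial_if-f\,\partial_i\log p',\qquad |f|\le p'.$$
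Where $p>p'$, the same holds with $p$ and $p'$ exchanged. Since $\partial_i\log p(y)=-\mathbb E[Z_i\mid X+Z=y]$, we have $\int p\,(\partial_i\log p)^2\le1$, and likewise for $p'$. By Cauchy–Schwarz, the terms containing a logarithmic derivative contribute at most $(2\|f\|_1)^{1/2}\le2\sqrt\zeta$ in total.

(ii) Put $g(\theta,y)=\mathbb E[Z_i\mid\Theta=\theta,Y'=y]$, so that $\mathbb E\,g(\Theta,Y')^2\le1$. Let $\Theta^*$ be a conditionally independent copy of $\Theta$ given $Y'$. Then $\mathbb P(\Theta^*\ne\Theta)\le2\zeta$. By Jensen's inequality and Cauchy–Schwarz, the quantity to be bounded is at most
$$\mathbb E|g(\Theta,Y')-g(\Theta^*,Y')|\le2\sqrt{2\zeta}\le3\sqrt\zeta.\qquad∎$$

## Appendix B. Regularity of weakly coupled laws

**Lemma B.1.** *Suppose that $X$ is weakly coupled with patch size $k$, and that $A=(X-c)/\sigma(\tau_0)$ satisfies $|A|_\infty\le B$ with $B\ge1$. Then the law of $X$ is $4kB^2$-regular at $\tau_0$.*

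*Proof.* Let $|\operatorname{Im}\phi|_\infty,|\operatorname{Im}g|\le1/(4kB^2)$. On a patch $P$, the factor $e^{\phi_P\cdot A_P-g|A_P|^2/2}$ has argument at most $3/8$ in absolute value. Multiplying $\nu_P$ by this factor and normalizing therefore gives a complex measure of mass one and total variation at most $2$. Let $\mathbb E_0$ denote integration against the product of these measures.

For a set $E$ of edges, put
$$\mathcal Z_E=\mathbb E_0\prod_{e\in E}(1+\psi_e),\qquad \langle f\rangle_E=\mathcal Z_E^{-1}\,\mathbb E_0\Big[f\prod_{e\in E}(1+\psi_e)\Big].$$
Let $\alpha=1/(2\Delta)$. We claim that $\mathcal Z_E\ne0$ and that, if $f$ depends only on a set $S$ of patches,
$$|\langle f\rangle_E|\le\|f\|_\infty\,2^{|S|}(1+\alpha)^{n(S,E)},\tag{13}$$
where $n(S,E)$ counts the edges of $E$ that meet $S$.

This is clear for $E=\emptyset$. Assume it for all smaller edge sets. For any $e\in E$,
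$$|\langle\psi_e\rangle_{E\setminus e}|\le\frac{4(1+\alpha)^{2\Delta}}{100\Delta}\le\frac\alpha3 .$$
Hence $\mathcal Z_E=\mathcal Z_{E\setminus e}(1+\langle\psi_e\rangle_{E\setminus e})\ne0$.

If no edge of $E$ meets $S$, then $\langle f\rangle_E=\mathbb E_0f$ and (13) holds. Otherwise choose $e$ meeting $S$, and write
$$\langle f\rangle_E=\frac{\langle f\rangle_{E\setminus e}+\langle f\psi_e\rangle_{E\setminus e}}{1+\langle\psi_e\rangle_{E\setminus e}}.$$
Put $K=\|f\|_\infty2^{|S|}(1+\alpha)^{n(S,E)-1}$. By induction, the two terms of the numerator have modulus at most $K$ and $K\alpha/3$. Since $(1+\alpha/3)/(1-\alpha/3)\le1+\alpha$, the claim follows.

Finally, take $E$ to be the set of all edges and $f=A_i$. The denominator in Definition 2.1 is a nonzero multiple of $\mathcal Z_E$, and
$$|M_i(\phi,g)|\le2B(1+\alpha)^\Delta\le4B\le4kB^2.\qquad∎$$
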